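\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left(\left.\begin{array}{c}#3\\ #4\end{array}\right|#5\right)}

\title{Addition Theorems Via Triangle Functions, and a Continued Fraction for the Hurwitz Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We attach hypergeometric addition theorems of Stieltjes--Rogers type to eight Euclidean triangles, and prove that, under a nondegeneracy condition, no other addition theorems have the same shape. Three of the triangles are unbounded and lead to classical formulas. The other five have an elliptic function as argument and produce new continued $J$-fractions with rational coefficients. As an application we expand the generating function of the Hurwitz numbers in an explicit continued fraction, evaluate their Hankel determinants, and find the associated orthogonal polynomials. We also obtain the continued fraction for the Eisenstein series of the hexagonal lattice.
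\end{abstract}

\noindent{\it Mathematics Subject Classification} Primary 33C20, 33E05, 33C47, Secondary 30B70, 11B68.

\noindent Keywords Addition theorems, continued fractions, generalized hypergeometric functions, elliptic functions, Hurwitz numbers, Hankel determinants, orthogonal polynomials.

\section{Introduction}

The exponential function and the elliptic functions have algebraic addition theorems. A hypergeometric function usually has none, but it may have an addition theorem with infinitely many terms. The model is the formula of Burchnall and Chaundy \cite{BC},
\begin{equation}\label{BC}
\begin{gathered}
\hyp21{a,b}{c}{X+Y-XY}=\sum_{n=0}^\infty
\frac{(a)_n(b)_n(c-a)_n(c-b)_n}{n!\,(c+n-1)_n(c)_{2n}}\,(-XY)^n\\
\times\hyp21{a+n,b+n}{c+2n}{X}\hyp21{a+n,b+n}{c+2n}{Y}.
\end{gathered}
\end{equation}
With $\xi(t)=1-e^{-t}$, $X=\xi(x)$ and $Y=\xi(y)$, the argument on the left is $\xi(x+y)$. The confluent case of \eqref{BC} is the addition theorem for ${}_1F_1$, which contains Gegenbauer's expansion of $J_\nu(x+y)/(x+y)^\nu$. By a theorem of Stieltjes and Rogers, an identity of this kind is equivalent to a continued $J$-fraction, and hence to an evaluation of Hankel determinants. Ismail and Zeng \cite{IZ} exploited the equivalence by starting from known orthogonal polynomials and computing the addition theorems.

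We go in the opposite direction and ask which functions can replace $1-e^{-t}$. We allow any ${}_rF_{r-1}$ in which one lower parameter advances by $2n$ and all other parameters by $n$. We also allow $\xi$ to be a series in $t^m$, in which case the left-hand side is averaged over $x+\omega y$, $\omega^m=1$. The answer is that $\xi$ must invert the Schwarz--Christoffel map of one of eight Euclidean triangles. Theorem~\ref{main} constructs the addition theorems and their continued fractions. Theorem~\ref{converse} shows that the list is complete, apart from degenerate parameters specified there. For five of the triangles $\xi$ is an elliptic function.

The most striking consequence concerns the Hurwitz numbers \cite{Hur}
\[
E_1=\frac1{10},\quad E_2=\frac3{10},\quad E_3=\frac{567}{130},\quad E_4=\frac{43659}{170},\quad\dots,
\]
which are to the Gaussian integers what the Bernoulli numbers are to $\Z$. The continued fractions and Hankel determinants of the Bernoulli numbers are classical \cite{Rog,AC}. We prove in Section~5 that
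\begin{equation}\label{HurCF}
10\sum_{n=0}^\infty E_{n+1}(16x)^n=
\cfrac{1}{1-\cfrac{\frac{3^3\cdot4^2\cdot5}{5\cdot9}\,x}{1-\cfrac{\frac{4\cdot5^2\cdot6^3}{9\cdot13}\,x}{1-\cfrac{\frac{7^3\cdot8^2\cdot9}{13\cdot17}\,x}{1-\cfrac{\frac{8\cdot9^2\cdot10^3}{17\cdot21}\,x}{1-\cdots}}}}}\;,
\end{equation}
and we give the companion formula for the hexagonal lattice. Bacher and Flajolet \cite[\S4]{BF} had proposed looking for continued fractions for further lattice sums of this kind.

Continued fractions for elliptic functions go back to Stieltjes and Rogers \cite{Sti,Rog}; see Carlitz \cite{Car} and Milne \cite{Mil}, and Cohen's collection \cite{Coh}. Later examples are the quartic fractions studied by Berg and Valent \cite{BV}, Conrad's fractions for the Dixon functions \cite{CF}, the fraction for the pseudo-factorials \cite{BF}, and those obtained from elliptic solutions of the Toda chain by the Chudnovskys and by Zhedanov \cite{Zhe}. In these examples the terms of the addition formula are quotients of theta functions. Here they solve hypergeometric equations of order two or more. The cases $m=1,2$ of Theorem~\ref{main} are known in substance, since they are connected with the continuous Hahn and Wilson polynomials \cite{Koe,Koo}. As far as we know, the cases $m=3,4,6$, the converse, and the fractions in Section~5 are new.

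Our technique is to show that $d^m/dt^m$ acts tridiagonally on a family of contiguous hypergeometric functions. For operators of order two this idea appears in Erd\'elyi's expansions of Heun functions \cite{Erd} and in the tridiagonalization method of Ismail and Koelink \cite{IK}; see also \cite{GVZ}. All addition formulas and continued fractions below are identities of formal power series. We write $D=d^m/dt^m$, $\theta=\xi\,d/d\xi$, and $\cO_P$ for the germs of holomorphic functions at a point $P$.

\section{Preliminaries}

Given sequences $\{b_n\}$ and $\{\lambda_n\}$, define moments $\mu_n$ by
\begin{equation}\label{Jfrac}
\sum_{n=0}^\infty\mu_nx^n=\cfrac{1}{1-b_0x-\cfrac{\lambda_1x^2}{1-b_1x-\cfrac{\lambda_2x^2}{1-\cdots}}}\;.
\end{equation}
The monic polynomials generated by $P_{n+1}=(x-b_n)P_n-\lambda_nP_{n-1}$ are orthogonal for the functional $x^n\mapsto\mu_n$, with squared norms $\lambda_1\cdots\lambda_n$, and
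\begin{equation}\label{Hankel}
\det(\mu_{i+j})_{0\le i,j<n}=\prod_{k=0}^{n-1}\lambda_1\cdots\lambda_k .
\end{equation}
If
\begin{equation}\label{contract}
b_n=\alpha_{2n}+\alpha_{2n+1},\qquad \lambda_n=\alpha_{2n-1}\alpha_{2n},\qquad\alpha_0=0,
\end{equation}
then \eqref{Jfrac} equals the $S$-fraction $1/(1-\alpha_1x/(1-\alpha_2x/(1-\cdots)))$. These facts are in \cite{Wal}. We need the following form of the Stieltjes--Rogers theorem.

\begin{thm}\label{SR}
Let $0\le\epsilon<m$ be integers. Suppose that the series
\[
Q_n(t)=\sum_{k=n}^\infty H_{n,k}\frac{t^{mk+\epsilon}}{(mk+\epsilon)!},\qquad H_{n,n}=1,
\]
satisfy
\begin{equation}\label{Qrec}
DQ_n=Q_{n-1}+b_nQ_n+\lambda_{n+1}Q_{n+1},\qquad n\ge0,\quad Q_{-1}=0.
\end{equation}
Then \eqref{Jfrac} holds with $\mu_k=H_{0,k}$, and
\begin{equation}\label{add}
\frac1m\sum_{\omega^m=1}Q_0(x+\omega y)=\sum_{n=0}^\infty\lambda_1\cdots\lambda_n\,Q_n(x)\,Q_n^{(\epsilon)}(y).
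\end{equation}
\end{thm}

\begin{proof}
Equation \eqref{Qrec} says that $H_{n,k+1}=H_{n-1,k}+b_nH_{n,k}+\lambda_{n+1}H_{n+1,k}$, so $(H_{n,k})$ is the Stieltjes tableau. By Stieltjes' theorem \cite[\S53]{Wal}, \cite[Theorem 2.1]{IZ}, we have \eqref{Jfrac} and $H_{0,k+l}=\sum_n\lambda_1\cdots\lambda_nH_{n,k}H_{n,l}$. Multiply this by $x^{mk+\epsilon}y^{ml}/((mk+\epsilon)!\,(ml)!)$ and sum. The left side becomes $\sum_l y^{ml}D^lQ_0(x)/(ml)!$, which is the left side of \eqref{add}.
\end{proof}

We also use two standard facts about a nonterminating series ${}_rF_{r-1}(\xi)$. Let $\rho$ be the sum of its lower parameters minus the sum of its upper parameters, and assume $\rho\notin\Z$. First, its $k$th coefficient is asymptotic to a nonzero multiple of $k^{-1-\rho}$. Second, its only finite singularity on the principal sheet is $\xi=1$, where it belongs to $\cO_1+(1-\xi)^\rho\cO_1$; see \cite[\S2]{BH}. Conversely, by Darboux's method \cite[Chapter VI]{FS}, a power series with the second property has coefficients $O(|k^{-1-\rho}|)$.

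\section{Triangle Functions}

Call $(m,m_1,m_2)$ a \emph{Euclidean triple} if $m$ is a positive integer, each of $m_1,m_2$ is either $\infty$ or a divisor of $m$ greater than $1$, and
\[
\frac1m+\frac1{m_1}+\frac1{m_2}=1.
\]
There are eight such triples:
\[
(1,\infty,\infty),\ (2,2,\infty),\ (2,\infty,2),\ (3,3,3),\ (4,2,4),\ (4,4,2),\ (6,2,3),\ (6,3,2).
\]
The corresponding \emph{triangle function} $\xi(t)=t^m+\cdots$ is defined by
\begin{equation}\label{SC}
t=\frac1m\int_0^\xi v^{1/m-1}(1-v)^{1/m_1-1}\,dv .
\end{equation}
It is a series in $t^m$. The first four triples give $1-e^{-t}$, $\sin^2t$, $\tanh^2t$ and the cube of Dixon's function $\operatorname{sm}t$. Moreover
\begin{equation}\label{wp}
\begin{array}{lll}
(4,2,4):&\xi=\wp^{-2},&\wp'^2=4\wp^3-4\wp,\\
(6,2,3):&\xi=\wp^{-3},&\wp'^2=4\wp^3-4.
\end{array}
\end{equation}
The remaining two functions come from these by $\xi\mapsto\xi/(\xi-1)$ and a change of scale in $t$. Put
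\[
S_n=\Bigl\{0,\frac1n,\dots,\frac{n-1}n\Bigr\},\quad S_\infty=\C,\qquad A(k)=mk(mk-1)\cdots(mk-m+1).
\]

\begin{lem}\label{D}
Let $\xi$ be a triangle function and $I=m/m_2$. There are polynomials $A_i$ such that
\begin{equation}\label{Dxi}
D\xi^k=\sum_{i=-1}^{I}A_i(k)\,\xi^{k+i}
\end{equation}
for all $k\in\C$, and they have the following properties.
\begin{enumerate}
\item[\rm(i)] $A_{-1}=A$ and $A_0(k)=\dfrac{m(1-1/m_1)}{m+1}\bigl((k-1)A(k)-kA(k+1)\bigr)$.
\item[\rm(ii)] $D$ maps $(1-\xi)^\rho\cO_1$ into itself for each $\rho\in S_{m_1}$.
\item[\rm(iii)] $A_i(-a-l)=0$ for $a\in S_{m_2}$ and integers $0\le l<i$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d/dt=m\,\xi^{-1/m}(1-\xi)^{1-1/m_1}\theta$. Continuation around $0$ or $1$ multiplies this operator by an $m$th root of unity, so $D$ has single-valued coefficients.

Let $m_1<\infty$. Near $\xi=1$ the variable $\tau=t-t(1)$ is $(1-\xi)^{1/m_1}$ times a unit. Hence $(1-\xi)^{j/m_1}\cO_1=\tau^j\C\{\tau^{m_1}\}$. For $0\le j<m_1$ this space is preserved by $d^m/d\tau^m$, because $m_1$ divides $m$. If $m_1=\infty$, then $d/dt$ itself preserves $(1-\xi)^\rho\cO_1$ for every $\rho$. This proves (ii). The same argument at infinity shows that $D$ preserves $\xi^{-a}\cO_\infty$ for $a\in S_{m_2}$.

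By (ii) with $\rho=0$, the function $\xi^{-k}D\xi^k$ is holomorphic on $\C\setminus\{0\}$. It is $O(\xi^{-1})$ at $0$ and $O(\xi^I)$ at $\infty$, which gives \eqref{Dxi}. Part (iii) expresses the fact that $D\xi^{-a-l}\in\xi^{-a}\cO_\infty$. Part (i) follows from $\xi=t^m-\frac{m(1-1/m_1)}{m+1}t^{2m}+\cdots$.
\end{proof}

\section{The Hypergeometric Addition Theorem}

Let $r\ge2$, and let $a_1,\dots,a_r$, $e_1,\dots,e_{r-2}$ and $\rho$ be complex numbers. Put
\begin{equation}\label{sigma}
\sigma=r-1-\rho-\sum_ia_i-\sum_je_j,\qquad \nu^*=\sigma-\nu,\qquad\delta=\nu-\nu^*,
\end{equation}
and
\begin{equation}\label{F}
F_\nu=\xi^\nu\,\hyp r{r-1}{\nu+a_1,\dots,\nu+a_r}{1+2\nu-\sigma,\ 1+\nu-e_1,\dots,1+\nu-e_{r-2}}{\xi}.
\end{equation}
The lower parameters exceed the upper ones by $\rho$ in total, for every $\nu$. We call the parameters \emph{admissible} for a Euclidean triple if
\begin{itemize}
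\item $\rho\in S_{m_1}\setminus\Z$;
\item the $e_j$ are distinct elements of $S_m$;
\item the $a_i$ belong to $S_{m_2}$, and are distinct if $m_2<\infty$.
\end{itemize}
Define
\[
g(k)=\frac{\prod_i(k+a_i)}{\prod_j(k+1-e_j)},\qquad
\varphi(\kappa)=(\kappa-\nu)(\kappa-\nu^*),
\]
and
\begin{equation}\label{UT}
U(\kappa)=A(\kappa)g(\kappa-1),\qquad T_i(k)=\frac{A_i(k)}{g(k)g(k+1)\cdots g(k+i-1)},\quad i\ge0.
\end{equation}

Take $\nu$ generic and write $F_\nu=\sum c(\kappa)\xi^\kappa$, where $\kappa=\nu,\nu+1,\dots$. Then $\varphi(\kappa)c(\kappa)=g(\kappa-1)c(\kappa-1)$. Using this repeatedly in \eqref{Dxi}, we find that the coefficient of $\xi^{\kappa-1}$ in $DF_\nu$ is $c(\kappa)R(\kappa)/g(\kappa-1)$, where
\begin{equation}\label{R}
R(\kappa)=U(\kappa)+\sum_{i=0}^IT_i(\kappa-1-i)\,\varphi(\kappa)\varphi(\kappa-1)\cdots\varphi(\kappa-i).
\end{equation}
By \eqref{F}, the coefficients of $\xi^{\kappa-1}$ in $F_{\nu-1}$, $F_\nu$ and $F_{\nu+1}$ are $c(\kappa)/g(\kappa-1)$ times, respectively,
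\begin{equation}\label{three}
\frac{g(\nu-1)}{\delta(\delta-1)}(\kappa-\nu^*)(\kappa-\nu^*-1),\qquad\varphi(\kappa),\qquad
\frac{(\delta+1)(\delta+2)}{g(\nu)}(\kappa-\nu)(\kappa-\nu-1).
\end{equation}
So far we have used only the form \eqref{Dxi} of $D$.

Now assume that the parameters are admissible. Then $U$ is a polynomial, because the $e_j$ are distinct zeros of $A$. Each $T_i$ is a polynomial by Lemma~\ref{D}(iii). Thus $R$ is a polynomial in $\kappa$ and $\nu$.

The key point is that \emph{$R$ has degree at most two in $\kappa$}. By Lemma~\ref{D}(ii), $DF_\nu$ lies in $\cO_1+(1-\xi)^\rho\cO_1$ near $\xi=1$, just as $F_\nu$ does. By Section~2 its coefficients are therefore $O(|c(\kappa)|)$. Since $g(\kappa-1)\sim\kappa^2$, we get $R(\kappa)=O(\kappa^2)$, as claimed.

From \eqref{R} we read off $R(\nu)=U(\nu)$ and $R(\nu^*)=U(\nu^*)$. Hence
\begin{equation}\label{Rquad}
R(\kappa)=\frac{U(\nu)(\kappa-\nu^*)(\kappa-\nu^*-1)}{\delta(\delta-1)}+B(\nu)\varphi(\kappa)
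+\frac{U(\nu^*)(\kappa-\nu)(\kappa-\nu-1)}{\delta(\delta+1)}
\end{equation}
for some $B(\nu)$. Putting $\kappa=\nu+1$ in \eqref{R} and \eqref{Rquad} gives
\begin{equation}\label{B}
B(\nu)=A_0(\nu)+\frac{U(\nu+1)}{\delta+1}-\frac{U(\nu)}{\delta-1}.
\end{equation}
Comparison of \eqref{Rquad} with \eqref{three} now yields
\begin{equation}\label{tri}
DF_\nu=A(\nu)F_{\nu-1}+B(\nu)F_\nu+\frac{g(\nu)U(\nu^*)}{\delta(\delta+1)^2(\delta+2)}\,F_{\nu+1}.
\end{equation}

It remains to start the recurrence. The first two entries of \eqref{three} show that
\[
A(\nu)F_{\nu-1}-\frac{U(\nu)}{\delta-1}F_\nu
=A(\nu)\xi^{\nu-1}+\frac{U(\nu)}{\delta}\sum_{k=1}^\infty\frac{1-k}{k}\,c(\nu+k-1)\,\xi^{\nu+k-1}.
\]
This tends to $0$ as $\nu$ tends to a common zero $\nu_0$ of $A$ and $U$, provided $2\nu_0-\sigma$ is not a nonpositive integer. Finally, if $\nu_0=\epsilon/m$, then $F_{\nu_0+n}=t^{mn+\epsilon}+\cdots$ and $A(\nu_0+n+1)=(mn+m+\epsilon)!/(mn+\epsilon)!$. So \eqref{tri} becomes \eqref{Qrec} for $Q_n=F_{\nu_0+n}/(mn+\epsilon)!$, and Theorem~\ref{SR} gives our main result.

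\begin{thm}\label{main}
Let $\xi$ be a triangle function and let the parameters in \eqref{F} be admissible. Let $\nu_0=\epsilon/m\in S_m$ satisfy $U(\nu_0)=0$ and $2\nu_0-\sigma\ne0,-1,-2,\dots$. Put $\nu_n=\nu_0+n$, $\delta_n=2\nu_n-\sigma$, and
\begin{equation}\label{coef}
b_n=B(\nu_n),\qquad
\lambda_n=\frac{U(\nu_n)\,U(1+\sigma-\nu_n)}{\delta_n(\delta_n-1)^2(\delta_n-2)},
\end{equation}
where the last term of \eqref{B} is omitted when $n=0$. Then, with $F_\nu$ regarded as a function of $t$,
\begin{equation}\label{mainadd}
\frac1m\sum_{\omega^m=1}F_{\nu_0}(x+\omega y)
=\epsilon!\sum_{n=0}^\infty\frac{\lambda_1\cdots\lambda_n}{((mn+\epsilon)!)^2}\,F_{\nu_n}(x)\,F_{\nu_n}^{(\epsilon)}(y).
\end{equation}
The numbers $\mu_n=F_{\nu_0}^{(mn+\epsilon)}(0)/\epsilon!$ have the continued fraction \eqref{Jfrac} and the Hankel determinants \eqref{Hankel}.
\end{thm}

For the triple $(1,\infty,\infty)$, formula \eqref{mainadd} is \eqref{BC}. When $m\ge3$ there are finitely many admissible choices, and the zeros of $U$ lie in $[0,1]$. In that case every $\nu_0\in S_m\setminus\{e_j\}$ with $\nu_0>\max(0,\sigma)$ satisfies the hypotheses, and $(-1)^m\lambda_n>0$ for all $n\ge1$. For $m=4$ and $m=6$ each such choice therefore gives polynomials that are orthogonal with respect to a positive measure.

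As an illustration, take $\xi$ as in \eqref{wp}, with $r=2$, $\rho=1/2$ and $a_1=0$. Let $a_2=1/4$ if $m=4$, and $a_2=1/3$ if $m=6$. Then $\sigma=1/m$, and the differential equation of \eqref{F} becomes
\[
F_\nu''=k(k-1)\,\wp(t)\,F_\nu,\qquad k=m\nu .
\]
With $\epsilon=2$, formula \eqref{mainadd} is an addition theorem for these Lam\'e functions. They take the place that the Bessel functions have in Gegenbauer's formula.

In one family of cases the fraction is of Stieltjes type.

\begin{cor}\label{Sfrac}
In Theorem~\ref{main}, suppose that $a_1=e_1=0$, $\nu_0>\max(0,\sigma)$ and $\delta_0\ne1$. Write $\nu_n^*=\sigma-\nu_n$. Then \eqref{contract} holds with
\begin{equation}\label{alpha}
\alpha_{2n}=\frac{\nu_n^*\,U(\nu_n)}{(1-\nu_n)\,\delta_n(\delta_n-1)},\qquad
\alpha_{2n+1}=\frac{\nu_n\,U(\nu_n^*)}{(1-\nu_n^*)\,\delta_n(\delta_n+1)}.
\end{equation}
\end{cor}

\begin{proof}
Since $a_1=0$ we have $U(1)=0$, and $T_0(0)=0$ by Lemma~\ref{D}(i). For $i\ge1$, the polynomial $T_i(k)$ contains the factor $k+i-e_1$, so $T_i(-i)=0$. Hence $R(1)=0$. Putting $\kappa=1$ in \eqref{Rquad} gives $b_n=\alpha_{2n}+\alpha_{2n+1}$. The formula for $\lambda_n$ follows from $1-\nu_n=-\nu_{n-1}$ and $1-\nu_{n-1}^*=-\nu_n^*$.
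\end{proof}

\section{The Hurwitz Numbers as Moments}

Let $G_{2k}=\sum_{w\ne0}w^{-2k}$ be the Eisenstein series of the period lattice of $\wp$, and let $\zeta$ be the Weierstrass zeta function. Consider
\[
Z(t)=t\,\wp(t)-\zeta(t)=\sum_{k=2}^\infty(2k)!\,G_{2k}\,\frac{t^{2k-1}}{(2k-1)!}.
\]
For the two lattices in \eqref{wp}, $G_{2k}$ vanishes unless $m$ divides $2k$. Thus
\[
Z(t)=\sum_{n=0}^\infty M_n\frac{t^{mn+m-1}}{(mn+m-1)!},\qquad M_n=(mn+m)!\,G_{mn+m}.
\]
For $m=4$, Hurwitz's definition reads $M_n=16^{n+1}E_{n+1}$.

We first identify $Z$. From $Z'=2\wp+t\wp'$ we get $dZ/d\wp=t+2\wp/\wp'$. With $\wp'^2=4\wp^3-g_2\wp-g_3$ this leads to
\[
\frac{d^2Z}{d\wp^2}=\frac{3\wp'^2-2\wp\wp''}{\wp'^3}=-\frac{2g_2\wp+3g_3}{\wp'^3}.
\]
In both cases $\wp'=-2\wp^{3/2}(1-\xi)^{1/2}$. The right side is therefore $\wp^{-7/2}(1-\xi)^{-3/2}$ for $m=4$, and $\frac32\wp^{-9/2}(1-\xi)^{-3/2}$ for $m=6$. Integrate twice, term by term. The constants of integration vanish since $Z=O(t^3)$, and we obtain
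\begin{align*}
Z&=\frac4{15}\,\xi^{3/4}\,\hyp32{3/4,\ 5/4,\ 3/2}{9/4,\ 7/4}{\xi},&&m=4,\\
Z&=\frac6{35}\,\xi^{5/6}\,\hyp32{5/6,\ 7/6,\ 3/2}{13/6,\ 11/6}{\xi},&&m=6.
\end{align*}
These are multiples of $F_{\nu_0}$ with $r=3$, $\rho=1/2$, $e_1=0$, $\epsilon=m-1$, and
\[
\begin{array}{lll}
m=4:&(a_1,a_2,a_3)=(0,\frac12,\frac34),&\sigma=\frac14,\\[3pt]
m=6:&(a_1,a_2,a_3)=(0,\frac13,\frac23),&\sigma=\frac12.
\end{array}
\]
Both sets of parameters are admissible, and Corollary~\ref{Sfrac} applies. For $m=4$ we have $\delta_n=(8n+5)/4$ and
\[
U(K/4)=\tfrac1{16}(K-1)^2(K-2)^2(K-3)(K-4),
\]
to be evaluated at $K=4n+3$ and $K=-4n-2$. For $m=6$ we have $\delta_n=(12n+7)/6$ and
\[
U(K/6)=\tfrac1{36}(K-1)(K-2)^2(K-3)(K-4)^2(K-5)(K-6),
\]
to be evaluated at $K=6n+5$ and $K=-6n-2$. Substitution in \eqref{alpha} proves the next theorem.

\begin{thm}\label{Hurwitz}
For the two lattices in \eqref{wp},
\[
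\sum_{n=0}^\infty M_nx^n=\cfrac{M_0}{1-\cfrac{\alpha_1x}{1-\cfrac{\alpha_2x}{1-\cdots}}}\;.
\]
For the square lattice, $M_0=8/5$ and
\begin{equation}\label{alpha4}
\alpha_{2n-1}=\frac{(4n-1)^3(4n)^2(4n+1)}{(8n-3)(8n+1)},\qquad
\alpha_{2n}=\frac{4n\,(4n+1)^2(4n+2)^3}{(8n+1)(8n+5)}.
\end{equation}
For the hexagonal lattice, $M_0=144/7$ and
\begin{equation}\label{alpha6}
\alpha_n=\frac{3n\,(3n+1)^2(3n+2)^2(3n+3)^2(3n+4)}{(6n+1)(6n+7)}.
\end{equation}
In both cases, with $h_n=M_0\,\alpha_1\alpha_2\cdots\alpha_{2n}$, we have $\det(M_{i+j})_{0\le i,j<n}=h_0h_1\cdots h_{n-1}$ and the addition theorem
\[
\frac1m\sum_{\omega^m=1}Z(x+\omega y)=\sum_{n=0}^\infty\frac{h_n}{((mn+m-1)!)^2}\,F_{\nu_n}(x)\,F_{\nu_n}^{(m-1)}(y).
\]
\end{thm}

The square lattice case is \eqref{HurCF}. It should be compared with the classical $S$-fraction for $\sum_n6\,|B_{2n+2}|(4x)^n$, whose coefficients are $n(n+1)^2(n+2)/((2n+1)(2n+3))$. Since all $\alpha_n$ in Theorem~\ref{Hurwitz} are positive, both sequences $\{M_n\}$ are Stieltjes moment sequences.

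In the rest of this section $m=4$. Multiplying out \eqref{alpha4}, we find
\begin{equation}\label{h4}
h_n=\frac{((4n+2)!)^3}{4^{4n+1}\,(5/4)_{2n}\,(5/4)_{2n+1}}.
\end{equation}

\begin{cor}
The Hankel determinants of the Hurwitz numbers are
\[
\det(E_{i+j+1})_{0\le i,j<n}=2^{-4n^2}\prod_{k=0}^{n-1}\frac{((4k+2)!)^3}{4^{4k+1}\,(5/4)_{2k}\,(5/4)_{2k+1}}.
\]
\end{cor}

For $n=2$ both sides equal $9/26$.

We can also write down an orthogonality measure. The period lattice is $\varpi(\Z+i\Z)$, where $\varpi=2\int_0^1(1-v^4)^{-1/2}dv$. For a positive multiple $w$ of $4$, the Eisenstein series of $\Z+\tau\Z$ is
\[
G(\tau)=\mathrm{const}+\frac{2(2\pi)^w}{(w-1)!}\sum_{k=1}^\infty\frac{k^{w-1}q^k}{1-q^k},\qquad q=e^{2\pi i\tau}.
\]
Differentiating $G(-1/\tau)=\tau^wG(\tau)$ at $\tau=i$ gives $G'(i)=iw\,G(i)/2$. Hence
\[
w!\,G(i)=(2\pi)^{w+1}\sum_{k=1}^\infty\frac{k^w}{\sinh^2\pi k},
\]
a sum of a type familiar from Ramanujan's notebooks. Since $G_w=\varpi^{-w}G(i)$, this expresses $M_n$ as the $n$th moment of a discrete measure, and we have proved the following.

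\begin{thm}
Let $P_n$ be the monic polynomials with recurrence coefficients given by \eqref{contract} and \eqref{alpha4}. Put $x_k=(2\pi k/\varpi)^4$. Then, with $h_n$ as in \eqref{h4},
\[
2\pi\sum_{k=1}^\infty\frac{x_k}{\sinh^2\pi k}\,P_l(x_k)P_n(x_k)=\begin{cases}h_n,&l=n,\\0,&l\ne n.\end{cases}
\]
\end{thm}

\section{A Converse}

If the functions $F_{\nu_0+n}$ are, up to constant factors, the functions $Q_n$ of a Stieltjes tableau, then by \eqref{Qrec} the operator $D$ acts on them tridiagonally. We now show that this forces the situation of Section~4.

\begin{thm}\label{converse}
Let $m\ge1$, and let $\xi=ct^m+\cdots$, $c\ne0$, be any formal power series in $t^m$. Define $F_\nu$ by \eqref{sigma} and \eqref{F}, with $r\ge2$ and complex parameters such that
\begin{enumerate}
\item[\rm(a)] $\rho\notin\Z$, the $a_i$ are distinct modulo $\Z$, and $a_i+e_j\ne1$ for all $i,j$;
\item[\rm(b)] none of the numbers $2a_1+\sigma$, $a_1+e_1,\dots,a_1+e_{r-2}$ is an integer.
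\end{enumerate}
Then $DF_\nu$ is a linear combination of $F_{\nu-1}$, $F_\nu$, $F_{\nu+1}$ for infinitely many $\nu$ if and only if, after a change of scale in $t$, the series $\xi$ is a triangle function and the parameters are admissible for it.
\end{thm}

The condition $a_i+e_j\ne1$ only says that no upper parameter cancels a lower one. In (b) any of the $a_i$ may be taken as $a_1$. Both examples of Section~5 satisfy (a) and (b) after relabelling.

\begin{proof}
Sufficiency is \eqref{tri}. For necessity, rescale $t$ so that $c=1$. In the variable $\xi$, the operator $D$ has coefficients in $\C((\xi))$, and $D\xi^k=\sum_{i\ge-1}A_i(k)\xi^{k+i}$ with polynomials $A_i$ and $A_{-1}=A$.

Compare the coefficients of $\xi^{\nu-1}$, $\xi^\nu$, $\xi^{\nu+1}$ in the relation
\begin{equation}\label{rel}
DF_\nu=A(\nu)F_{\nu-1}+B(\nu)F_\nu+C(\nu)F_{\nu+1}.
\end{equation}
This expresses $B$ and $C$ as polynomials in $\nu$ and in the Taylor coefficients of $F_{\nu-1}$ and $F_\nu$. The remaining comparisons are identities between rational functions of $\nu$. So \eqref{rel} holds for every $\nu$ at which the three series are defined. By (b) this includes all $\nu\in-a_1+\Z$.

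\smallskip
\emph{Step 1: the coefficients of $D$.} Let $\eta=1/\xi$. For $n\ge0$ the series $F_{-a_1-n}$ terminates, and equals $\eta^{a_1}$ times a monic polynomial in $\eta$ of degree $n$. By \eqref{rel}, $D$ maps $F_{-a_1-n}$ into $\eta^{a_1}\C[\eta]$ for each $n\ge1$. Applying Cramer's rule to $m+1$ of these equations, we see that $D$ has rational coefficients.

Now \eqref{rel} at $\nu=-a_1$ shows that $C(-a_1)\,\xi^{a_1}F_{1-a_1}$ is rational. By (a), the series $F_{1-a_1}$ does not terminate, and its coefficients grow like $k^{-1-\rho}$ with $\rho\notin\Z$. So $C(-a_1)=0$. Therefore $D$ preserves $\eta^{a_1}\C[\eta]$, and $\eta^{-a_1}D\eta^{a_1}$ has polynomial coefficients in $\eta$. Its leading coefficient is
\[
p(\eta)=(d\eta/dt)^m .
\]
Since $\eta\sim t^{-m}$, the polynomial $p$ has degree $m+1$.

\smallskip
\emph{Step 2: a local computation.} Suppose that $p$ vanishes to order $k$ at $\eta_0$, where $0\le k<m$. Put $z=\eta-\eta_0$ and $\chi=1-k/m$. Then $d/dt$ is $z^{k/m}\,d/dz$ times a unit, so for some constant $c_0\ne0$,
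\begin{equation}\label{local}
Dz^\beta=c_0\,\beta(\beta-\chi)\cdots(\beta-(m-1)\chi)\,z^{\beta-(m-k)}+\text{higher powers}.
\end{equation}
If $D$ preserves $z^\beta\cO_{\eta_0}$, then $\beta,\beta+1,\dots,\beta+m-k-1$ all lie in $\{0,\chi,\dots,(m-1)\chi\}$. It follows that $m'=1/\chi$ is an integer dividing $m$, and that $\beta\in S_{m'}$. (When $m-k=1$ this is immediate. Otherwise $1$ is a multiple of $\chi$.)

By Step 1 this applies at every finite $\eta_0$, with $\beta=0$ if $\eta_0\ne0$ and $\beta=a_1$ if $\eta_0=0$. We call $m'$ the \emph{index} of $\eta_0$, and give the index $\infty$ to a zero of order $m$. The order of vanishing is then $m(1-1/m')$ in all cases with $k\le m$.

\smallskip
\emph{Step 3: the point $\xi=1$.} The function $F_\nu$ satisfies
\[
(\theta^2-\sigma\theta+u)\prod_j(\theta-e_j)\,F_\nu=\xi\prod_i(\theta+a_i)\,F_\nu,\qquad u=\nu\nu^*.
\]
For generic $\nu$, its singular part at $\xi=1$ is a nonzero multiple of the Frobenius solution $z^\rho(1+\sum_{j\ge1}\gamma_j(u)z^j)$, where $z=\eta-1$. The part of the equation free of $u$ lowers the order in $z$ by $r-1$, and the part containing $u$ lowers it by $r-2$. As $\rho\notin\Z$, it follows that $\gamma_j$ is a polynomial in $u$ of exact degree $j$. Hence the truncations of these solutions, to any fixed order, span all truncations of $z^\rho\cO_1$.

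Taking singular parts in \eqref{rel}, we conclude that $D$ preserves $z^\rho\cO_1$. If $p(1)\ne0$, Step 2 would give $\rho=0$. So $p(1)=0$.

\smallskip
\emph{Step 4: the points $\xi=0$ and $\xi=\infty$.} Since $p(1)=0$, the order of $p$ at $\eta=0$ is at most $m$. Let $m_2$ be the index of $\eta=0$. Then $D$ has the form \eqref{Dxi} with $I=m/m_2$, and the computation leading to \eqref{R} and \eqref{three} is valid. By \eqref{rel}, the rational function $R(\kappa)$ is a polynomial in $\kappa$ for generic $\nu$. Each $\varphi(\kappa-l)$ equals $u$ plus a polynomial in $\kappa$. Comparing powers of $u$ in \eqref{R}, from the highest down, we see that $T_I,\dots,T_0$ and $U$ are polynomials.

By (a) there is no cancellation in $g$. So the fact that $U$ is a polynomial means that the $e_j$ are distinct zeros of $A$, that is, distinct elements of $S_m$.

Suppose that $m_2<\infty$. By \eqref{local}, the zeros of $A_I$ are the numbers $-b-l$ with $b\in S_{m_2}$ and $0\le l<I$. Let $a$ be one of the $a_i$. Since $T_I$ is a polynomial, each of $a,a+1,\dots,a+I-1$ has the form $b+l$ or $1-e_j+l$, with $0\le l<I$. All such numbers lie in $[0,I]$, so $0\le a\le1$.
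\begin{itemize}
\item If $a=1$, then $a+I-1=I$ forces some $e_j=0$, contrary to (a).
\item If $a<1$, then $a=b$ or $a=1-e_j$, and (a) excludes the second possibility.
\end{itemize}
Thus the $a_i$ are distinct elements of $S_{m_2}$. In particular $m_2\ge r\ge2$. So $p(0)=0$, whether $m_2$ is finite or not.

\smallskip
\emph{Step 5: conclusion.} The polynomial $p$ has degree $m+1$ and vanishes at $0$ and $1$. So each of its zeros has order at most $m$, and by Step 2 at least $m/2$. Let $m_1$ be the index of $\eta=1$. Steps 2 and 3 give $\rho\in S_{m_1}$.

A third zero can occur only if $m=2$ and all three zeros are simple. In that case $r=2$, $\{a_1,a_2\}=\{0,1/2\}$ and $\rho=1/2$. Then $\sigma=0$, which contradicts (b). So $0$ and $1$ are the only zeros, and counting degrees gives $1/m+1/m_1+1/m_2=1$. The equation $(d\eta/dt)^m=p(\eta)$ now reads
\[
(d\xi/dt)^m=m^m\xi^{m-1}(1-\xi)^{m-m/m_1},
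\]
which is \eqref{SC}.
\end{proof}

The equations $(d\eta/dt)^m=p(\eta)$ that survive Step 2 are those of Briot and Bouquet with single-valued solutions \cite[Chapter XIII]{Inc}. Thus, although we assumed nothing about $\xi$, an addition theorem of the shape \eqref{mainadd} forces $\xi$ to have an algebraic addition theorem. We make no claim about the parameters excluded by (a) and (b), or about other patterns of shifts.

\section{A Variation with Polynomial Coefficients}

When $m_2=m$, as for $(3,3,3)$ and $(4,2,4)$, a second pattern of shifts works and removes the denominators. Let $r\ge1$. Choose $r-1$ distinct numbers $a_i\in S_m$, $r-1$ distinct numbers $e_j\in S_m$, and $\rho\in S_{m_1}\setminus\Z$. Assume that
\[
\gamma=r-1-\rho-\sum_ia_i-\sum_je_j
\]
is not an integer, and put
\[
\widetilde F_\nu=\xi^\nu\,\hyp r{r-1}{\gamma,\ \nu+a_1,\dots,\nu+a_{r-1}}{1+\nu-e_1,\dots,1+\nu-e_{r-1}}{\xi}=\sum_{k=0}^\infty c_k\,\xi^{\nu+k}.
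\]
Define $g$, $U$ and $T_1$ as in Section~4 with these parameters. Again $U$ and $T_1$ are polynomials, and now $I=1$. For generic $\nu$ and $k\ge0$, the coefficient of $\xi^{\nu+k}$ in $D\widetilde F_\nu$ is $c_k$ times
\begin{equation}\label{Rtilde}
U(\nu+k+1)\frac{k+\gamma}{k+1}+A_0(\nu+k)+T_1(\nu+k-1)\frac{k}{k+\gamma-1}.
\end{equation}
By the argument of Section~4, this rational function of $k$ is bounded at infinity. It is therefore determined by its two residues and its value at $k=0$, and equals
\[
U(\nu)\frac{k+\gamma}{k+1}+\widetilde B(\nu)+T_1(\nu-\gamma)\frac{k}{k+\gamma-1},
\]
where $\widetilde B(\nu)=A_0(\nu)+\gamma\bigl(U(\nu+1)-U(\nu)\bigr)$. The coefficients of $\xi^{\nu+k}$ in $\widetilde F_{\nu-1}$ and $\widetilde F_{\nu+1}$ are
\[
c_k\,g(\nu-1)\frac{k+\gamma}{k+1}\qquad\text{and}\qquad\frac{c_k\,k}{g(\nu)(k+\gamma-1)}.
\]
Consequently
\[
D\widetilde F_\nu=A(\nu)\widetilde F_{\nu-1}+\widetilde B(\nu)\widetilde F_\nu+g(\nu)T_1(\nu-\gamma)\widetilde F_{\nu+1}.
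\]
The first term on the right tends to $0$ at a common zero of $A$ and $U$. Theorem~\ref{SR} gives the following result.

\begin{thm}\label{poly}
Let $\nu_0=\epsilon/m\in S_m$ be a zero of $U$, and $\nu_n=\nu_0+n$. Then the conclusions of Theorem~\ref{main} hold with $\widetilde F$ in place of $F$ and with the polynomial coefficients
\[
b_n=\widetilde B(\nu_n),\qquad\lambda_n=U(\nu_n)\,T_1(\nu_{n-1}-\gamma).
\]
\end{thm}

For $r=1$ we have $\widetilde F_\nu=\xi^\nu(1-\xi)^\rho$, and we recover fractions of the kind found in \cite{BV,CF}. For an example with $r=2$, take the triple $(4,2,4)$, with $a_1=1/4$, $e_1=\rho=1/2$ and $\epsilon=0$. Here $\xi=\operatorname{sn}^4t$, where the square of the modulus is $-1$, and
\[
\widetilde F_0=\hyp21{-1/4,\ 1/4}{1/2}{\xi}=\frac{\operatorname{cn}t+\operatorname{dn}t}{2}
=1-3\,\frac{t^4}{4!}+441\,\frac{t^8}{8!}-442827\,\frac{t^{12}}{12!}+\cdots.
\]
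One finds
\[
\begin{gathered}
A_0(K/4)=-2K^2(K^2+5),\qquad U(K/4)=K(K-1)(K-3)^2,\\
T_1(K/4)=K(K+2)^2(K+3).
\end{gathered}
\]
Hence \eqref{contract} holds with
\[
\alpha_{2n}=-(4n)^2(4n-1)^2,\qquad\alpha_{2n+1}=-(4n+1)^3(4n+3),
\]
and these are the coefficients of the $S$-fraction of $1-3x+441x^2-442827x^3+\cdots$.

\end{document}
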